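\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined]{algorithm2e}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Opt}{\textsc{Opt}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\price}{price}
\DeclareMathOperator{\rank}{rank}

\title{Adaptive Configuration Balancing for Sparse Stochastic Requests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In configuration balancing with stochastic requests, each request must be served in one of several configurations. A configuration adds a random vector to the loads of $m$ resources, and the objective is the expected maximum load. Eberle, Gupta, Megow, Moseley and Zhou approximate the optimal adaptive policy within $O(\frac{\log m}{\log\log m})$ by a non-adaptive policy. No non-adaptive policy does better, even if every configuration uses a single resource.

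We show that efficient adaptive policies break this barrier on sparse instances. If every configuration uses at most $\Delta$ resources, with arbitrary correlations among them, we obtain an $O(\log\Delta+\log\log m)$-approximation of the optimal \emph{adaptive} policy. This is an exponential improvement for polylogarithmic $\Delta$. Under a standard complexity assumption, it is optimal up to a factor $O(\log\log\Delta)$ for all $\Delta\ge\log m$. The result applies to stochastic vector scheduling on unrelated machines and to stochastic routing on short paths. It rests on a structure theorem that charges the bad luck observed by an algorithm to the optimal policy.
\end{abstract}

\section{Introduction}

We study \emph{configuration balancing with stochastic requests}, introduced by Eberle, Gupta, Megow, Moseley and Zhou~\cite{EGMMZ}. There are $n$ requests that share $m\ge3$ resources. Each request has a list of configurations, and a configuration $c$ is a random vector $X(c)\in\mathbb R^m_{\ge0}$ with known distribution. Vectors of different requests are independent, but the entries of one vector may be arbitrarily correlated. To \emph{serve} a request is to commit to one of its configurations. Only then is the vector realized and added to the loads. All requests must be served so that the expected \emph{makespan}, the maximum load, is small. Two examples are the following.
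\begin{itemize}
\item[(i)] In \emph{vector scheduling on unrelated machines}, every machine has $d$ resources. A job is placed on one machine and uses a random, machine-dependent amount of each of them.
\item[(ii)] In \emph{virtual circuit routing}, the resources are the edges of a network. A request sends a random demand along one path, and each edge of the path receives the demand divided by its capacity.
\end{itemize}

We consider the offline setting, where all distributions are known in advance. An \emph{adaptive} policy chooses the next request and its configuration after seeing the earlier realizations. A \emph{non-adaptive} policy fixes all choices beforehand. Our benchmark is $\EE[\Opt]$, the expected makespan of the optimal adaptive policy.

The main offline result of~\cite{EGMMZ} is a non-adaptive $O(\frac{\log m}{\log\log m})$-approximation. It matches the adaptivity gap of identical machines~\cite{GKNS}, so any improvement has to be adaptive. In the examples above, a configuration typically uses only a few of the resources. We call an instance \emph{$\Delta$-sparse} if every $X(c)$ has at most $\Delta$ entries that are not identically zero, and we ask how well an efficient adaptive policy can do on such instances.

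\subsection{Our Results}

\paragraph{Main result.} Configurations are listed explicitly, each with a finite distribution. Running times count arithmetic operations, including $\exp$ and $\ln$.

\begin{theorem}\label{thm:main}
For $\Delta$-sparse configuration balancing with stochastic requests, there is a randomized polynomial-time adaptive policy with expected makespan $O(\log\Delta+\log\log m)\cdot\EE[\Opt]$.
\end{theorem}

The ratio does not depend on $n$ or on the distributions. It improves the offline bound of~\cite[Theorem~1.1]{EGMMZ} whenever $\log\Delta=o(\frac{\log m}{\log\log m})$. A standard reduction, given in Appendix~\ref{app:hard}, shows that the dependence on $\Delta$ is nearly optimal.

\begin{proposition}\label{prop:hard}
Let $\Delta=\Delta(m)\le m$ be efficiently computable and tend to infinity. Unless $\mathrm{NP}\subseteq\mathrm{BPTIME}(N^{O(\log N)})$, no randomized polynomial-time algorithm has ratio $o(\frac{\log\Delta}{\log\log\Delta})$ on $\Delta$-sparse instances, even with deterministic requests.
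\end{proposition}

\paragraph{Applications.} Theorem~\ref{thm:main} covers both examples.

\begin{corollary}\label{cor:app}
The optimal adaptive policy can be approximated in randomized polynomial time within
\begin{itemize}
\item[(i)] $O(\log d+\log\log M)$ for stochastic $d$-dimensional vector scheduling on $M\ge3$ unrelated machines;
\item[(ii)] $O(\log h+\log\log m)$ for routing stochastic demands in a network with $m$ edges, if each request lists its admissible paths and these have at most $h$ edges.
\end{itemize}
\end{corollary}

\subsection{Technical Overview}

A relaxation that sees only expected loads loses the adaptivity gap. To do better, an algorithm must become averse to risk on resources that have been unlucky. The difficulty is to show that safe configurations exist for all such resources at once.

Our structure theorem addresses this. We keep a parameter $\theta_i$ for each resource and evaluate configurations as if a rare outcome $x$ were $e^{\ip\theta x}$ times more likely. When the algorithm suffers a rare outcome, it raises an \emph{alarm} and increases $\theta$ multiplicatively on the resources hit. Otherwise $\theta$ decays slightly. We show that the law of the optimal policy's run is a mixture of laws with exactly such inflated probabilities, mixed according to the algorithm's own alarms. Hence the optimal policy usually still succeeds under the inflated probabilities. Each $\theta_i$ can grow only by a factor $\mathrm{poly}(\Delta,\log m)$, which bounds the load due to alarms.

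Outcomes that are not rare fall on resources for which the configuration is \emph{heavy}. Few chosen configurations are heavy on any one resource. So we would like to serve most requests at random and then clean up small groups of leftover requests. However, the algorithm replans after every alarm, and its new plans might link the small groups into a large one.

We prevent this by hiding from the planner which groups are left over. It plans for many candidate groups, most of which are decoys whose requests are only simulated. Each group has a \emph{weight} $W$, and its odds of being genuine are at most $e^{-W}$. A group controls its resources with an exponential potential. In each phase it finishes or raises its weight by a constant factor, through bad luck or by merging with another group. Thus $O(\log\log m)$ phases suffice. Merged groups inherit potentials, so the $\log\Delta$ term is paid once and not in every phase.

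\subsection{Related Work}

\paragraph{Stochastic scheduling.} Against the adaptive optimum, constant factors are known for identical machines~\cite{Graham} and related machines~\cite{EGMMZ}. Alem\'an Espinosa et al.~\cite{AGIOS} study a model with machine reservations. They list improving on $O(\frac{\log m}{\log\log m})$ as an open question already for unrelated machines, where $\Delta=1$. The best \emph{non-adaptive} policy can be approximated within a constant on identical and unrelated machines~\cite{KRT,GKNS}. Because of the adaptivity gap, no guarantee against that benchmark implies Theorem~\ref{thm:main}.

\paragraph{Sparse deterministic instances.} For deterministic requests, the Lov\'asz Local Lemma gives $O(\frac{\log\Delta}{\log\log\Delta})$-approximations for routing on short paths~\cite{LRS} and for vector scheduling on unrelated machines~\cite{HS}. Sandeep~\cite{Sandeep} proves almost matching hardness for vector scheduling.

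\paragraph{Borrowed ideas.} We treat exceptionally large outcomes as in~\cite{KRT,EGMMZ} and use log-moment generating functions as sizes as in~\cite{KRT,GKNS}. The greedy exponential potential, with its comparison to the final loads, is due to Aspnes et al.~\cite{AAFPW}. A random stage followed by a clean-up of small components goes back to Beck~\cite{Beck} and appears in online rounding for load balancing~\cite{LLMV,LX}. The doubly exponential decay resembles the analysis of two choices~\cite{ABKU}, and our decoys use a form of randomized response~\cite{Warner}.

\section{Configuration Balancing with Sparse Stochastic Requests}

Let $K$ be a large absolute constant and $H_0$ a constant that is large in terms of $K$. Let $H$ be the least power of two with $H\ge\max\{\Delta,\ln^2m,H_0\}$, and put
\[
\ell=\ln H=O(\log\Delta+\log\log m),\qquad \varepsilon=10^{-3}.
\]
A quantity is \emph{negligible} if it is at most $(mH)^{O(1)}e^{-\Omega(H)}$. As $m\le e^{\sqrt H}$, such quantities tend to zero as $H_0$ grows.

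We round each realized vector $X$ to an \emph{outcome} $x$ with entries in $\{0,\frac1H,\frac2H,\frac4H,\dots,1\}$. An entry $X_i\ge1/H$ is rounded up to a power of two and capped at $1$. An entry $X_i<1/H$ becomes $\frac1H\one[U<HX_i]$, where $U$ is uniform in $[0,1]$ and drawn once per vector. The law $P_c$ of the outcome of $c$ has polynomial support. We say that $x$ \emph{hits} $i$ if $x_i>0$, and we call sums of outcomes \emph{rounded loads}. The \emph{overflow} of a configuration and the \emph{volume} of a request are
\[
o(c)=\EE\big[\max_i(X_i(c)-1)^+\big],\qquad \vol(j)=\min_{c\text{ of }j}\EE\big[\max_iX_i(c)\big].
\]
In Section~\ref{sec:proof} we reduce Theorem~\ref{thm:main} to the following subproblem by guessing and doubling.

\begin{lemma}\label{lem:attempt}
Suppose that $0<\vol(j)\le1$ for all $j$ and $\sum_j\vol(j)\le m$. There is a polynomial-time procedure that serves some of the requests, always has rounded loads $O(\ell)$, and has expected total overflow $O(\ell)$. If $\EE[\Opt]\le\varepsilon$, then with probability at least $3/4$ the unserved requests have total volume at most~$1$.
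\end{lemma}

We assume these volume bounds until Section~\ref{sec:proof}. Our procedure keeps some of its information secret from its own planning. The rest is the \emph{public history} $\F$.

\subsection{Structure theorem: ``Our bad luck can be charged to the optimal policy''}

We first turn the optimal policy into a decision tree with bounded loads.

\begin{lemma}\label{lem:tree}
If $\EE[\Opt]\le\varepsilon$, there is a deterministic decision tree $\mathcal T$ that branches on outcomes and has the following properties. Along every path, each request is served at most once and all rounded loads are at most $4$. Each leaf is good or bad, and paths to good leaves serve all requests. The \emph{penalty} of a leaf, defined as $\one[\mathrm{bad}]$ plus the total overflow on its path, has expectation at most $3\varepsilon$.
\end{lemma}
\begin{proof}
Run the optimal policy, and stop at a bad leaf once a true load exceeds $1$ or a rounded load exceeds $3$. Apply Lemma~\ref{lem:tail} with $s=H$ to the randomly rounded entries, scaled by $H$. Except with negligible probability, every rounded load is at most twice the true load plus one. So a bad leaf has probability at most $2\varepsilon$, by Markov's inequality. Only the last request served can have an entry above $1$, so the expected total overflow is at most $\varepsilon$. The policy can be run on outcomes alone, by drawing $X$ from its conditional law given $x$. Fixing its internal randomness in the best way gives $\mathcal T$.
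\end{proof}

\paragraph{Floors.} The state of an \emph{alarm process} consists of a vector $\theta\in\mathbb R^m_{>0}$ and, for every configuration $c$, a set $B_c$ of \emph{heavy} resources and a measure $b_c$ on its outcomes. An outcome of $c$ is \emph{common} if it hits no resource outside $B_c$, and \emph{rare} otherwise. Put
\[
g_c(x)=P_c(x)\,e^{\ip\theta x}\,\one[x\text{ rare}],\quad z_c=\frac{2H-|B_c|}{16H},\quad f_c=b_c+z_cg_c,\quad \mu_i(c)=\sum_xf_c(x)x_i.
\]
We call $f_c$ the \emph{floor} of $c$, and we write $|f|$ for the total mass of a measure $f$.

To \emph{refresh} $c$, repeat the following while some $i\notin B_c$ has $\beta:=g_c(\{x:x_i>0\})>H^{-3}$. Add $\frac{H^{-3}}{16H\beta}\,g_c(x)\one[x_i>0]$ to $b_c(x)$ for all $x$, and then put $i$ into $B_c$. Sparsity gives $|B_c|\le H$, so $\frac1{16}\le z_c\le\frac18$. Each repetition adds at most $g_c/(16H)$ to $b_c$ and lowers $z_c$ by $1/(16H)$. Thus refreshing never increases $f_c$ at any outcome.

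The process starts with $\theta_i=1/H$, $B_c=\emptyset$ and $b_c=P_c/8$. All configurations are refreshed at the start and after every change of $\theta$. Hence we always have
\begin{equation}\label{eq:floor}
f_c\ge P_c/8,\qquad |g_c|\le H^{-2},\qquad |f_c|\le\tfrac12,\qquad \mu_i(c)\ge H^{-6}\ \text{ for }i\in B_c.
\end{equation}
The last bound holds because $b_c$ received mass $H^{-4}/16$ on outcomes with $x_i\ge1/H$.

\paragraph{Steps.} In a \emph{step}, the algorithm names a configuration $c$ and a number $\delta\in[0,1]$, both determined by $\F$. It then either raises no alarm or publicly raises one rare outcome $a$ of $c$ as an \emph{alarm}. We require
\begin{equation}\label{eq:alarm}
\PP[\text{alarm }a\mid\F]\le\delta P_c(a)\qquad\text{for all }a.
\end{equation}
Let $d_i=\delta\sum_ag_c(a)a_i$, so that $d_i\le\min\{H^{-2},16\delta\mu_i(c)\}$. After alarm $a$ we multiply each $\theta_i$ by $1+a_i/8$. If there is no alarm, we multiply it by $1-d_i$. The process \emph{aborts} if some $\theta_i$ exceeds $H$, and so does the algorithm that uses it.

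An \emph{environment} $Q$ gives each inner node $v$ of $\mathcal T$ a distribution $Q_v$ on the outcomes of the configuration $c(v)$ chosen there. We write $Q(v)$ for the probability of reaching $v$. The state is \emph{sound} if some environment with $Q_v\ge f_{c(v)}$ for all $v$ has expected penalty at most $1/4$.

\begin{theorem}\label{thm:structure}
For every bounded sequence of steps satisfying~\eqref{eq:alarm}, the following hold.
\begin{itemize}
\item[(a)] On each resource $i$, the alarms sum to at most $O(\ell)+18\sum_{\mathrm{steps}}d_i$.
\item[(b)] The alarm process aborts with negligible probability.
\item[(c)] If $\EE[\Opt]\le\varepsilon$, then with probability at least $1-12\varepsilon$ all states are sound.
\end{itemize}
\end{theorem}
\begin{proof}
(a) The value $\ln\theta_i$ starts at $-\ell$ and never exceeds $\ell+1$. It rises by at least $a_i/9$ at alarm $a$, and it falls by at most $2d_i$ in any other step.

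(b) Consider a step, and let $\pi_a$ be the conditional probability of alarm $a$. Let $\pi_0$ be that of no alarm. Define the vector $h_a$ by $h_{a,i}=\theta_ia_i/8$, so that $8\|h_a\|_1=\ip\theta a$. By~\eqref{eq:floor} and~\eqref{eq:alarm},
\begin{equation}\label{eq:moments}
\sum_a\pi_ae^{8\|h_a\|_1}\le\tfrac12,\qquad \sum_a\pi_ae^{8\|h_a\|_1}h_{a,i}\le\theta_id_i/8 .
\end{equation}
As $e^t-1\le te^t$, alarms raise $e^{\theta_i}$ by at most $e^{\theta_i}\theta_id_i/8$ in expectation. With probability $\pi_0\ge\frac12$ it falls by at least $e^{\theta_i}\theta_id_i/2$, because $\theta_id_i\le1$. So $e^{\theta_i}$ is a supermartingale, and $\theta_i$ ever exceeds $H$ with probability at most $e^{1-H}$.

(c) Let $V$ be the least expected penalty of an environment above the current floors. Initially $f_c\le\frac{1+e}8P_c\le P_c$, so $V\le3\varepsilon$. It suffices to show that $V$ is a supermartingale. Let $Q$ attain $V$ before a step. We write its law on leaves as $\pi_0Q^0+\sum_a\pi_aQ^a$, where $Q^a$ lies above the floors after alarm $a$ and $Q^0$ lies above the floors after no alarm.

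Fix a node $v$ and drop the index $c(v)$. The floor after alarm $a$ satisfies $f^a(y)\le b(y)+zg(y)e^{\ip{h_a}y}$. Let $\bar f=\max\{f,f^a\}$, which has mass at most $1$, and define
\[
Q^a_v=\bar f+\frac{1-|\bar f|}{1-|f|}\,(Q_v-f).
\]
This is a distribution above $f^a$, and
\begin{equation}\label{eq:tilt}
Q^a_v(y)-Q_v(y)\le\bar f(y)-f(y)\le zg(y)\big(e^{\ip{h_a}y}-1\big).
\end{equation}
Since $zg\le Q_v$, we get $Q^a_v(y)\le Q_v(y)e^{\ip{h_a}y}$. Loads in $\mathcal T$ are at most $4$, so $Q^a(v)\le e^{4\|h_a\|_1}Q(v)$ at every node.

By~\eqref{eq:moments}, the numbers $Q^0(v)=\big(Q(v)-\sum_a\pi_aQ^a(v)\big)/\pi_0$ are therefore positive. They are the reaching probabilities of the environment
\[
Q^0_v=Q_v-\sum_a\hat\pi_a(Q^a_v-Q_v),\qquad\text{where}\quad \hat\pi_a=\frac{\pi_aQ^a(v)}{\pi_0Q^0(v)}\le2\pi_ae^{4\|h_a\|_1}.
\]
Fix an outcome $y$ and let $t=\sum_i\theta_id_iy_i$. Then $t\le1$, since $y$ hits at most $H$ resources. By~\eqref{eq:moments},
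\[
\sum_a\hat\pi_a\big(e^{\ip{h_a}y}-1\big)\le2\sum_a\pi_ae^{5\|h_a\|_1}\ip{h_a}y\le t/4 .
\]
With~\eqref{eq:tilt} this gives $Q^0_v(y)\ge b(y)+zg(y)(1-t/4)\ge b(y)+zg(y)e^{-t}$. The last expression is the floor after no alarm.
\end{proof}

Our algorithms never compute $\mathcal T$ or $Q$. They compare configurations by price. For a probability vector $p$ on the resources, let
\[
\price(c)=o(c)+\sum_ip_i\mu_i(c).
\]
If $Q$ witnesses soundness, then $\mu_i(c(v))$ is at most the mean of $x_i$ under $Q_v$. Hence
\begin{equation}\label{eq:price}
\EE_Q[\text{total price on the path}]\le4+\tfrac14,\qquad Q(\text{bad leaf})\le\tfrac14 .
\end{equation}

\subsection{First Stage: Random Trials}

The first stage serves most requests and hides the others among decoys, in the following sense.

\begin{definition}
Let $\G$ be a public family of \emph{groups}, each holding a set of requests, and let $\mathbf S\subseteq\G$ be a secret random set of \emph{genuine} groups. The other groups are \emph{decoys}. Public weights $W(G)$ are \emph{valid} if
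\[
\PP[\mathbf S=S\cup\{G\}\mid\F]\le e^{-W(G)}\,\PP[\mathbf S=S\mid\F]\qquad\text{for all }S\subseteq\G\text{ and }G\notin S.
\]
In particular, $G$ is then genuine with conditional probability at most $e^{-W(G)}$.
\end{definition}

Let $u_0=17\ell$, $w_0=Ku_0$, $T=5w_0$ and $\rho=T/H\le\frac18$. Algorithm~\ref{alg:trials} runs $nH$ \emph{trials} and secretly keeps some of them. The request, configuration, outcome and alarm of each trial are public. The terms heavy and common, and the values $\mu_i(c)$, refer to the start of the trial. A resource is \emph{full} if the outcomes of the kept common trials sum to at least $2\cdot10^5\,T$ on it.

\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{Random Trials}\label{alg:trials}
start an alarm process\;
\For{$nH$ trials, each a step with $\delta=\rho$}{
set $p_i\propto\exp\big(\sum_{\text{earlier trials}}\mu_i(c)\big)$\;
draw a request $j$ uniformly from all $n$, and let $c$ be its cheapest configuration\;
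abort if the total price of the trials, including this one, exceeds $600H$\;
secretly \emph{keep} the trial with probability $\rho$\;
\eIf{the trial is kept, $j$ is unserved, and no resource in $B_c$ is full}{serve $j$ with $c$ and let $x$ be the outcome\;}{draw $x$ from $P_c$\;}
raise alarm $x$ if the trial is kept and $x$ is rare\;
abort if the outcomes of all trials sum to more than $20000H$ on some resource\;
}
\end{algorithm}

A request is \emph{regular} if it has at most $3H$ trials, at least $H/4$ of which are common.

\begin{lemma}\label{lem:first}
Algorithm~\ref{alg:trials} always has rounded loads $O(\ell)$, and its expected overflow is $O(\ell)$. If $\EE[\Opt]\le\varepsilon$, it aborts with probability at most $0.03$. The volume of irregular requests, counted only if there is no abort, has negligible expectation.

If there is no abort, we can compute two families of groups such that every unserved regular request lies in a genuine group of one of them. In each family, the weights $W\equiv w_0$ are valid, every group has at most $e^{u_0}$ requests, and every request lies in at most $e^{u_0}$ groups.
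\end{lemma}
\begin{proof}
By Lemma~\ref{lem:mwu}, $\sum_{\text{trials}}\mu_i(c)\le1201H$ for all $i$. So $\sum d_i=O(\rho H)=O(\ell)$, and Theorem~\ref{thm:structure}(a) bounds the load from rare outcomes. A served common outcome hits only resources that are not full. The expected overflow is at most $600\rho H=O(\ell)$.

In a sound state, \eqref{eq:price} shows that the cheapest prices of all requests sum to at most $6$. The trials made in sound states thus have expected total price at most $6H$. It exceeds $600H$ with probability at most $0.01$. The entry $x_i$ of a trial has mean at most $8\mu_i(c)$, so the last abort rule applies with negligible probability by Lemma~\ref{lem:tail}. Together with Theorem~\ref{thm:structure}, this gives the bound $0.03$. Each trial is common with probability at least $3/4$, by~\eqref{eq:floor}. By Lemma~\ref{lem:tail}, the probability that there is no abort and a given request is irregular is at most $2e^{-H/8}$. The total volume is at most $m$.

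Now condition on a public history without abort. An outcome has law $P_c$ whether or not the request is served. So the coins of the common trials do not affect the law of the public history, and these trials are still kept independently with probability $\rho$.

The first family has a singleton group for each regular request. The group is genuine if none of its common trials is kept. These events are independent and have probability at most $e^{-T/4}$, so the weights $w_0=T/5$ are valid.

The second family has a group $G_{i,s}$ for each resource $i$ and each size $s\in\{\frac1H,\frac2H,\frac4H,\dots,1\}$. Call two resources, possibly equal, \emph{neighbors} if some common trial hits both. The group $G_{i,s}$ holds the regular requests that have a trial in which a neighbor of $i$ is heavy. By~\eqref{eq:floor}, a resource is heavy in at most $1201H^7\le H^8$ trials, so it has at most $H^9$ neighbors. Hence a group has at most $H^{17}=e^{u_0}$ requests, and a request lies in at most $3H^{12}$ groups.

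Let $N_{i,s}$ be the number of common trials with $x_i=s$, and let $k_{i,s}=8\rho N_{i,s}+T$. Scan the pairs $(i,s)$ in a fixed order. If at least $k_{i,s}$ kept common trials with $x_i=s$ are still unused, declare $G_{i,s}$ genuine and mark all of these trials as used.

Suppose that an unserved regular request has a kept trial. Then some heavy resource $i'$ of that trial was full. Since $\sum_ss\,k_{i',s}\le160002\,T$, some size $s$ has at least $k_{i',s}$ kept common trials on $i'$. One of these trials is used, either by $(i',s)$ or by an earlier pair. The genuine group of that pair holds the request.

For validity, take coins with $\mathbf S=S\cup\{G_{i,s}\}$, and let $A$ be the set of trials used by $(i,s)$. Changing these trials to not kept gives $\mathbf S=S$. Indeed, earlier pairs used no trial of $A$, and later pairs see the same unused kept trials as before. For fixed $A$ this map is injective, and it divides probabilities by $(\rho/(1-\rho))^{|A|}$. Therefore
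\[
\PP[\mathbf S=S\cup\{G_{i,s}\}\mid\F]\le\PP[\mathbf S=S\mid\F]\sum_{k\ge k_{i,s}}\binom{N_{i,s}}k\Big(\frac{8\rho}7\Big)^k .
\]
The sum is at most $\sum_{k\ge T}(e/7)^k\le e^{-w_0}$.
\end{proof}

\subsection{Second Stage: Merging Groups}

We now serve the genuine groups of one family $\G$ from Lemma~\ref{lem:first}, using a fresh alarm process. Let
\[
u_r=(3/2)^ru_0,\qquad w_r=Ku_r,\qquad A_r=3^rHe^{u_0}.
\]
The phases are $r=0,\dots,r^*$, where $r^*$ is the least index with $u_{r^*}\ge\ln m$. In expressions $e^{O(\cdot)}$, the implied constants depend on neither $K$ nor $r$. Note that $r^*=O(\ell)$, $H^r\le e^{u_r}$ and $A_ru_{r+1}=e^{O(u_0)}$.

Every group $G$ has a weight $W(G)$, a set $J(G)$ of \emph{pending} requests with total volume $\vol(G)$, and a set of resources that it \emph{owns}. Each owned resource $i$ has a \emph{private load} $L_i(G)$. Initially all requests of $G$ are pending and $G$ owns nothing. The \emph{rank} of $G$ is the latest phase so far at whose start $J(G)\ne\emptyset$, or $0$ for an empty group. In phase $r$, the group is \emph{waiting} if $J(G)\ne\emptyset$ and $W(G)<w_{r+1}$. All these data are public. Which groups are genuine, and which requests have really been served, is secret.

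\paragraph{Claims.} To \emph{claim} a resource $i$, the group $G$ queries the other owners $G'$ of $i$ in a fixed order. Let $q=e^{-w_{\rank(G')}/10}$. A query publishes one bit. If $G$ is genuine, the bit is $1$ exactly if $G'$ is genuine. If $G$ is a decoy, the bit is $1$ with probability $q$.
\begin{itemize}
\item If the bit is $0$, we add $\ln(1-q)$ to $W(G)$ and continue.
\item If the bit is $1$, then $G$ \emph{absorbs} $G'$ and the claim ends. We add $W(G')+\ln q$ to $W(G)$ and add $J(G')$ to $J(G)$. The resources of $G'$ that $G$ does not yet own are copied to $G$ with their private loads. The group $G'$ keeps its data, but becomes a decoy if $G$ is genuine. If $\rank(G')$ is the current phase, the absorption is a \emph{collision}.
\end{itemize}
If no bit is $1$, then $G$ takes $i$ with $L_i(G)=0$.

\paragraph{Turns.} Let $\Lambda_c(\lambda)=\ln\sum_xP_c(x)e^{\ip\lambda x}$. Algorithm~\ref{alg:turn} describes the turn of a waiting group. Prices and the values $\mu_i(c)$ are frozen at the start of the turn. An alarm ends the turn, so until then the sets $B_c$ do not change and the floors only decrease. Lines (3) and (4) together form a step of the alarm process with $\delta=e^{-w_r/20}$.

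\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{Turn of $G$ in phase $r$ with parameter $\kappa$}\label{alg:turn}
\While{$G$ is waiting}{
(1) Set $\lambda_i=e^{L_i(G)/(2K)}/A_r$ if $G$ owns $i$, and $\lambda_i=0$ otherwise. Take the first $j\in J(G)$ and its configuration $c$ of least \emph{cost} $\Lambda_c(\lambda)+\price(c)/\kappa$. If the costs in this turn would now sum to more than $100u_r$, the turn \emph{overdraws} and we abort.\;
(2) While $G$ does not own all of $B_c$, claim a missing resource. A collision ends the turn.\;
(3) If $G$ is genuine, serve $j$ with $c$ and let $x$ be the outcome; if $j$ was served before, draw $x$ from $P_c$. If $G$ is a decoy, draw $x$ with probability $P_c(x)e^{\ip\lambda x-\Lambda_c(\lambda)}$. Publish $x$. Add $\ip\lambda x-\Lambda_c(\lambda)$ to $W(G)$, add $x_i$ to $L_i(G)$ wherever $\lambda_i>0$, and remove $j$ from $J(G)$.\;
(4) While $x$ hits a resource that $G$ does not own, claim it. A collision raises alarm $x$ and ends the turn.\;
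}
\end{algorithm}

Algorithm~\ref{alg:second} schedules the turns. A \emph{dry run} simulates a turn on a copy of the public state, treating $G$ as a decoy. The \emph{usage} of resource $i$ is the sum of $\mu_i(c)$ over the configurations chosen in the current phase, excluding dry runs. The \emph{lineage} of a group $G$ is $\{G\}$ at the start of each phase, and a group joins it by colliding with one of its members.

\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{Merging Groups}\label{alg:second}
\For{$r=0,\dots,r^*$}{
\While{the total volume $Y$ of the waiting groups exceeds $e^{21u_r}$}{
set $p_i\propto\exp(e^{-3u_r}\cdot\text{usage of }i)$ and $\kappa(G)=e^{15u_r}\vol(G)/Y$\;
give each waiting group $G$ exactly $H^2|\G|^2$ dry runs with parameter $\kappa(G)$\;
choose a waiting group $G$ none of whose dry runs overdraws; abort if there is none\;
run the turn of $G$ with parameter $\kappa(G)$\;
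abort if a lineage has more than $H$ members, or a resource has been claimed more than $e^{23u_r}$ times in this phase\;
}
all waiting groups \emph{discard} their pending requests\;
}
\end{algorithm}

We first show that the weight updates track the likelihood ratio between genuine groups and decoys.

\begin{lemma}\label{lem:valid}
The weights are valid after every published bit and outcome.
\end{lemma}
\begin{proof}
Let $\nu(S)=\PP[\mathbf S=S\mid\F]$ before the publication, and let $\nu'$ be the new posterior up to normalization. There are three cases.
\begin{itemize}
\item After outcome $x$, we have $\nu'(S)=\nu(S)$ if $G\in S$, and $\nu'(S)=e^{\ip\lambda x-\Lambda_c(\lambda)}\nu(S)$ otherwise.
\item After bit $0$, we have $\nu'(S)=(1-q)\nu(S)$ if $G\notin S$, and $\nu'(S)=\nu(S)$ if $G\in S$ and $G'\notin S$.
\item After bit $1$, we have $\nu'(S)=q\,\nu(S)$ if $G\notin S$, and $\nu'(S)=\nu(S\cup\{G'\})$ if $G\in S$ and $G'\notin S$.
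\end{itemize}
After either bit, $\nu'(S)=0$ if $S$ contains both $G$ and $G'$. In the three cases, the bound on the ratio for adding $G$ is multiplied by $e^{\Lambda_c(\lambda)-\ip\lambda x}$, by $1/(1-q)$ and by $e^{-W(G')}/q$. These match the updates of $W(G)$. For any other group, each required inequality is an old one multiplied by a constant, or its left side is zero. Dry runs are independent of $\mathbf S$, and everything else that is public is determined by the bits and outcomes.
\end{proof}

Next we show that weights pay for private loads. The \emph{potential} of a group is
\[
\Phi(G)=H\,|J(G)|+\sum_{i\text{ owned by }G}e^{L_i(G)/(2K)}.
\]

\begin{lemma}\label{lem:inv}
Until the algorithm aborts, the following hold in phase $r$.
\begin{itemize}
\item[(a)] At the start of the phase, $\Phi(G)\le A_rW(G)/K$ for all $G$, groups with pending requests have weight at least $w_r$, and each request is pending in at most $e^{u_0}H^r\le e^{2u_r}$ groups. Hence waiting groups have at most $e^{3u_r}$ pending requests.
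\item[(b)] We always have $W(G)\ge0.9w_{\rank(G)}$ and $\Phi(G)\le3A_rW(G)/K$. In turns and dry runs, $\|\lambda\|_1\le3u_r$. After its turn a group is not waiting.
\item[(c)] Each group is queried $e^{O(u_r)}$ times. At the start of each turn, each resource has $e^{O(u_r)}$ owners.
\end{itemize}
\end{lemma}
\begin{proof}
We use induction over the turns. Part (a) holds for $r=0$. For later phases, its first two claims follow from (b) and the discarding rule. A group gains pending requests only by a collision. So every new holder of a request lies in the lineage of an old holder, and the number of holders grows by a factor of at most $H$ per phase.

For (c), let $M_r$ be the largest weight up to phase $r$, with $M_{-1}=w_0$. An iteration of a turn starts with weight below $w_{r+1}$ and makes at most $H$ claims. So before a collision the weight is at most $2w_{r+1}+HM_{r-1}$. A chain of successive collisions lies in one lineage, whence $M_r\le(H+1)(2w_{r+1}+HM_{r-1})$. This gives $M_r/K=e^{O(u_r)}$. By (b), each group owns $e^{O(u_r)}$ resources, and by the limit on claims it is queried at most $N_r=e^{O(u_r)}$ times.

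Let $R_r$ bound the number of owners of a resource up to phase $r$, with $R_{-1}=0$. A new owner takes the resource directly, absorbs an old owner of lower rank, or collides with an owner. Hence $R_r\le H\big(R_{r-1}(1+N_r)+e^{23u_r}\big)$. It follows that $R_r=e^{O(u_0+\dots+u_r)}=e^{O(u_r)}$.

For (b), consider a turn or dry run of $G$ before any collision. A group of rank $r'<r$ has not changed since phase $r'$. So for large $K$, the zero bits of one claim lower $W(G)$ by at most $2\sum_{r'\le r}R_{r'}e^{-w_{r'}/10}\le e^{-w_0/20}$. The turn has at most $H|J(G)|\le A_ru_{r+1}=e^{O(u_0)}$ claims, so all zero bits cost at most $1$. The terms $\Lambda_c(\lambda)$ cost at most $100u_r$. The total loss is thus at most $w_r/10$. All other changes are gains: absorbing $G'$ of lower rank gains $W(G')-w_{\rank(G')}/10\ge\frac89W(G')$, and an outcome gains $\ip\lambda x$. Hence $W(G)\ge0.9w_r$.

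The absorption raises $\Phi(G)$ by at most $A_rW(G')/K$, and the outcome raises it by at most $A_r\ip\lambda x/K$. Resources taken directly add at most $H$ per iteration, which is offset when $j$ is removed. Therefore
\[
\Phi(G)\le\frac98\cdot\frac{A_r}K\Big(W(G)+\frac{w_r}{10}\Big)+H\le\frac{2A_r}KW(G).
\]
In line (1) the group is waiting, so $\|\lambda\|_1\le\Phi(G)/A_r\le2u_{r+1}=3u_r$.

Finally, a collision with $G'$ gives the weight $W(G)+W(G')-w_r/10$. This is at least $1.7w_r>w_{r+1}$, so $G$ stops waiting. It is also at least $\frac89W(G)+W(G')$, while the new potential is at most $\frac{A_r}K(2W(G)+3W(G'))$. This proves (b).
\end{proof}

Here is where we compare with the optimal policy. The comparison must hold for every $\lambda$ that a group might encounter.

\begin{lemma}\label{lem:safe}
If the state is sound and $Y>e^{21u_r}$, then some waiting group cannot overdraw.
\end{lemma}
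\begin{proof}
Write $u=u_r$ and let $Q$ witness soundness. For a waiting group $G$ and $\lambda\ge0$ with $\|\lambda\|_1\le3u$, define a function of the path in $\mathcal T$ by
\[
Z_{G,\lambda}=\prod_v\frac{e^{\ip\lambda{x(v)}}}{\EE_{y\sim Q_v}\big[e^{\ip\lambda y}\big]} .
\]
The product is over the nodes of the path that serve a request of $J(G)$, and $x(v)$ is the outcome at $v$. Then $\EE_Q[Z_{G,\lambda}]=1$. Since $Q_v\ge P_c/8$ for $c=c(v)$, each denominator is at least $1+(e^{\Lambda_c(\lambda)}-1)/8\ge e^{\Lambda_c(\lambda)/8}$. Loads in $\mathcal T$ are at most $4$, so
\begin{equation}\label{eq:Z}
Z_{G,\lambda}\le\exp\Big(12u-\tfrac18\sum_v\Lambda_{c(v)}(\lambda)\Big)\le e^{12u}.
\end{equation}

Call $G$ \emph{fragile} if $\EE_Q[Z_{G,\lambda}\one[\mathrm{bad}]]\ge\frac12$ for some such $\lambda$. Take a maximal set of fragile groups with disjoint pending sets, and let $Z_1,\dots,Z_t$ be their witnesses. Different $Z_k$ use different nodes, so $\EE_Q[Z_kZ_{k'}]=1$ for $k\ne k'$. By Cauchy--Schwarz,
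\[
\frac t4\le\EE_Q\Big[\one[\mathrm{bad}]\sum_k(Z_k-1)\Big]\le\sqrt{te^{12u}} .
\]
So $t\le16e^{12u}$. By Lemma~\ref{lem:inv}(a), each of these groups meets at most $e^{5u}$ waiting groups, each of volume at most $e^{3u}$. The fragile groups thus have total volume at most $16e^{20u}\le Y/2$.

By~\eqref{eq:price}, the expected prices that $\mathcal T$ pays for the sets $J(G)$ sum to at most $5e^{2u}$ over all waiting groups. So for some non-fragile $G$ this expected price is at most $10e^{2u}\vol(G)/Y\le e^{-12u}\kappa(G)/10$.

Fix $\lambda$ and draw a path from $Q$ reweighted by $Z_{G,\lambda}$. The leaf is bad with probability below $\frac12$. The price of $J(G)$ exceeds $\kappa(G)$ with probability at most $\frac1{10}$, and $Z_{G,\lambda}<\frac14$ with probability at most $\frac14$. Some path avoids all three events. It serves all of $J(G)$, and~\eqref{eq:Z} gives
\[
\sum_{j\in J(G)}\min_{c\text{ of }j}\Big(\Lambda_c(\lambda)+\frac{\price(c)}{\kappa(G)}\Big)\le8(12u+\ln4)+1\le100u .
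\]
During a turn $\lambda$ only increases, and $\Lambda_c$ is monotone. So the costs incurred up to any moment are at most this sum, taken over the initial pending set and at the current $\lambda$.
\end{proof}

\begin{lemma}\label{lem:second}
Algorithm~\ref{alg:second} runs in polynomial time, always has rounded loads $O(\ell)$, and has expected overflow at most $1$. If $\EE[\Opt]\le\varepsilon$, it aborts with probability at most $0.02$. The unserved volume in initially genuine groups, counted only if there is no abort, has expectation at most $1/H$.
\end{lemma}
\begin{proof}
A phase has at most $|\G|$ turns, and a turn has at most $n$ iterations. This gives the running time.

\emph{Usage and overflow.} Fix a phase and write $u=u_r$. The volume $Y$ starts at most at $me^{2u}$, falls by $\vol(G)$ in the turn of $G$, and stays above $1$ after every turn. So the ratios $\vol(G)/Y$ sum to at most $\ln m+2u\le e^u$. A turn pays a price of at most $100u\,\kappa(G)$. Hence the phase has total price at most $e^{17u}$, and Lemma~\ref{lem:mwu} bounds every usage by $e^{18u}$. The acting group is genuine with conditional probability at most $e^{-0.9w_r}$. The expected overflow is therefore at most $\sum_re^{17u_r-0.9w_r}\le1$.

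\emph{Alarms.} Given $\F$, line (3) produces $x$ with probability at most $e^{3u}P_c(x)$. A query to a group of rank $r$ returns $1$ with conditional probability at most
\begin{equation}\label{eq:bit}
e^{-w_r/10}+e^{-W(G)}\le2e^{-w_r/10}.
\end{equation}
Line (4) makes $e^{O(u)}$ queries, so~\eqref{eq:alarm} holds for large $K$. An alarm is rare, because $G$ owns all of $B_c$ after line (2). Also $\sum d_i\le16\sum_re^{18u_r-w_r/20}\le1$, so the alarms sum to $O(\ell)$ on each resource.

\emph{Loads.} By the rules for claims, genuine groups own disjoint sets of resources. Consider a served outcome $x$ that raises no alarm, and a resource $i$ that it hits. If the acting group owned $i$ in line (1), then $x_i$ is added to the private load of $i$. That load is passed from each genuine owner to the next. It grows only when $\lambda_i\le3u_r$, so it stays at most $2K\ln(3u_{r^*}A_{r^*})+1=O(\ell)$. Otherwise the group acquired $i$ in this iteration without a collision. Then $i$ had no genuine owner of rank $r$ before, and it has one for the rest of the phase. This happens at most once per phase and adds at most $r^*+1=O(\ell)$.

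\emph{Aborts.} By Theorem~\ref{thm:structure} and Lemma~\ref{lem:safe}, the probability that no group passes its dry runs at some point is at most $12\varepsilon$. The alarm process aborts with negligible probability.

Suppose that a dry run of $G$ overdraws with probability $\varphi$. When a real turn overdraws, $W(G)\ge0$, so $G$ is a decoy with conditional probability at least $\frac12$. The status of $G$ does not change during its own turn. Hence the real turn overdraws with probability at most $2\varphi$. The group passes its dry runs and then overdraws with probability at most $2\varphi(1-\varphi)^{H^2|\G|^2}\le2/(H|\G|)^2$. Summed over all turns and candidates, this is at most $1/H$.

By~\eqref{eq:floor}, line (2) claims resource $i$ at most $H^6e^{18u}$ times in a phase. An outcome hits $i$ with conditional probability at most $8He^{3u}\mu_i(c)$, and these bounds sum to at most $e^{22u}$. By Lemma~\ref{lem:tail}, the limit on claims is exceeded with negligible probability.

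A lineage of at most $H$ groups receives $e^{O(u)}$ queries, so the bounds~\eqref{eq:bit} for these queries sum to at most $1$. By Lemma~\ref{lem:tail}, it gains $H$ members with probability at most $e^{2-H}$. A lineage can grow only after its first group owns a resource. There are $me^{O(u)}=(mH)^{O(1)}$ such groups, and we index them in the order in which they first own one. The union bound over them is negligible. In total, the abort probability is at most $0.02$.

\emph{Unserved requests.} A request of an initially genuine group stays pending in some genuine group until it is served or discarded. The groups that discard in phase $r$ have volume at most $e^{21u_r}$ and weight at least $w_r$. The same bounds hold, with $r=r^*$, for the groups with pending requests after the last phase, since their volume is at most $me^{3u_{r^*}}\le e^{4u_{r^*}}$. The expected genuine volume among all these groups is at most $2\sum_re^{21u_r-w_r}\le1/H$.
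\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of Lemma~\ref{lem:attempt}]
Run Algorithm~\ref{alg:trials}. If it does not abort, run Algorithm~\ref{alg:second} once for each of the two families. The public history of each run consists of that of the first stage and its own. A genuine group sees a fresh sample of $P_c$ whether or not the request was served before. So neither run affects the law of the other's public history or genuine groups, and Lemma~\ref{lem:second} applies to both. If $\EE[\Opt]\le\varepsilon$, some abort occurs with probability at most $0.07$. By Markov's inequality, the probability that there is no abort and the unserved volume exceeds $1$ is at most $3/H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Requests of volume zero are served first, at no cost. Let
\[
\sigma=\max\Big\{\max_j\vol(j),\ \frac1m\sum_j\vol(j)\Big\}.
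\]
A policy chooses a configuration before seeing its realization, so $\sigma\le\EE[\Opt]$. In attempt $k=0,1,\dots$, we divide all vectors by $2^k\sigma$ and apply Lemma~\ref{lem:attempt} to the unserved requests. If scaled volume at most $1$ remains, we serve each remaining request with a configuration attaining its volume, and stop. This happens at the latest when $2^k\ge m$.

Consider one attempt in scaled units. By Lemma~\ref{lem:tail}, the entries below $1/H$ exceed twice their rounded values by a total of $2t$ on some resource with probability at most $me^{-Ht}$. Any other entry $X_i$ is at most $x_i+(X_i-1)^+$. So the attempt has expected true makespan $O(\ell)$, including the requests served at its end.

Deleting requests does not increase $\EE[\Opt]$, because a policy can simulate them. Let $k_0$ be the least $k$ with $\EE[\Opt]\le\varepsilon2^k\sigma$. Attempt $k_0+t$ takes place with probability at most $4^{-t}$. The expected makespan is therefore at most
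\[
O(\ell)\,\sigma\Big(\sum_{k\le k_0}2^k+\sum_{t\ge1}2^{k_0+t}4^{-t}\Big)=O(\ell)\cdot\EE[\Opt].\qedhere
\]
\end{proof}

\section{Vector Scheduling and Virtual Circuit Routing}

\begin{proof}[Proof of Corollary~\ref{cor:app}]
For (i), take one resource for each pair of a machine and a dimension, and one configuration for each pair of a job and a machine. Then $\Delta=d$ and $m=Md$, and $\log\log(Md)=O(\log d+\log\log M)$. For (ii), take one resource per edge and one configuration per admissible path, so that $\Delta=h$. The entries of a configuration are multiples of the same random demand, which Theorem~\ref{thm:main} permits.
\end{proof}

\section*{Conclusion}

On $\Delta$-sparse instances, the optimal adaptive policy can be approximated within $O(\log\Delta+\log\log m)$. We do not obtain a fully tight bound. For $\Delta\ge\log m$, a factor $O(\log\log\Delta)$ separates Theorem~\ref{thm:main} from Proposition~\ref{prop:hard}. For smaller $\Delta$, we do not determine how much of the $\log\log m$ term is necessary. Our policy also chooses the order of the requests and inspects every configuration. It therefore does not cover online arrivals or implicitly given paths.

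\appendix
\section{Two Standard Inequalities}

\begin{lemma}\label{lem:tail}
Let $\xi_1,\xi_2,\ldots\in[0,1]$ be adapted to a filtration, and let $\alpha_t$ be the conditional mean of $\xi_t$ given the past. For $s\ge0$, each of the following events has probability at most $e^{-s}$:
\[
\exists k:\ \sum_{t\le k}\xi_t\ge2\sum_{t\le k}\alpha_t+s,\qquad\qquad \exists k:\ \sum_{t\le k}\alpha_t\ge2\sum_{t\le k}\xi_t+2s .
\]
\end{lemma}
\begin{proof}
On $[0,1]$ we have $e^\xi\le1+2\xi$ and $e^{-\xi}\le1-\xi/2$. So $\exp\sum_t(\xi_t-2\alpha_t)$ and $\exp\sum_t(\alpha_t/2-\xi_t)$ are nonnegative supermartingales. Apply the maximal inequality.
\end{proof}

\begin{lemma}\label{lem:mwu}
Let $y^1,y^2,\ldots\in[0,s]^m$, and let $p^t$ be the probability vector with $p^t_i\propto\exp(\sum_{t'<t}y_i^{t'}/s)$. Then $\max_i\sum_ty^t_i\le2\sum_t\ip{p^t}{y^t}+s\ln m$.
\end{lemma}
\begin{proof}
The sum of the $m$ exponentials starts at $m$. In round $t$ it grows by a factor of at most $1+2\ip{p^t}{y^t}/s$. Take logarithms.
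\end{proof}

\section{Hardness for Sparse Instances}\label{app:hard}

The reduction uses the familiar idea of making inconsistent answers collide, as in hardness proofs for congestion~\cite{CGKT}. We rely on the following consequence of the PCP theorem and parallel repetition~\cite{ALMSS,Raz}; see also~\cite{Sandeep}. For $k\ge2$, a 3-SAT formula of size $N$ can be mapped in time $N^{O(\log k)}$ to a bipartite graph with degrees and label sets of size $k^{O(1)}$. Each edge projects the labels of its left end to labels of its right end. If the formula is satisfiable, some labeling agrees with all projections. Otherwise every labeling agrees with less than a $1/k$ fraction of them.

\begin{proof}[Proof of Proposition~\ref{prop:hard}]
Each left vertex is a request, and its labels are its configurations. There is a resource for each right vertex $v$ and each choice of $k$ distinct edges $e_1,\dots,e_k$ at $v$ with $k$ distinct labels $b_1,\dots,b_k$. A configuration adds $1$ to this resource for each $e_t$ at its vertex that projects its label to $b_t$. The instance is $k^{O(k)}$-sparse.

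A labeling that agrees with all projections has makespan at most $1$. If the makespan is below $k$, then each right vertex receives fewer than $k$ distinct labels. Choosing the most frequent one agrees with more than a $1/k$ fraction of the projections. So unsatisfiable formulas give makespan at least $k$.

Set $m=2^{\lceil\log^2N\rceil}$ and choose $k=\Theta(\frac{\log\Delta}{\log\log\Delta})$ so that the terms $k^{O(k)}$ are at most $\sqrt\Delta$. There are at most $N^{O(\log\log N)}\sqrt\Delta\le m$ resources, and we pad with unused ones. An algorithm with ratio $k/3$ then decides 3-SAT in randomized time $N^{O(\log N)}$.
\end{proof}

\end{document}
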